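# Counting good and bad strong extenders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer both questions of Apter, Cummings and Hamkins on strong extenders of singular length $\mu$. We determine the exact consistency strength of a bad witness, and show that there can be exactly two witnesses, one good and one bad. More generally, the numbers of good and bad witnesses can be any two cardinals up to $2^\mu=\mu^+$. Whenever there is a bad witness, our hypotheses are optimal.

## 1. Introduction

All extenders are short and have well-founded ultrapowers $j_E:V\to M_E$. Let $\kappa<\mu=|V_\mu|$. A *witness for* $(\kappa,\mu)$ is a $(\kappa,\mu)$-extender $E$ with $V_\mu\subseteq M_E$. When $\mu$ is singular, $E$ is *good* if $\mu$ is singular in $M_E$, and *bad* otherwise. There are at most $2^\mu$ witnesses. Write $\alpha^*$ for the least inaccessible above $\alpha$.

### Previous results

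Consider two hypotheses.

* **(Low)** Some normal measure concentrates on cardinals $\alpha$ that are strong up to $\alpha^*$.
* **(Up)** Some $\kappa$ is $\nu$-strong for an inaccessible $\nu>\kappa$.

Friedman and Honzik [FH, Observation 2.8] showed that (Up) gives a bad witness. Apter, Cummings and Hamkins [ACH] proved the following.

1. A bad witness implies (Low).
2. If $\mu$ is singular and $\kappa$ is $\nu$-strong for a cardinal $\nu>\mu$, then there is a good witness.
3. Consistently there is a unique witness and it is good. Consistently, starting from an extender model of (Up), there is a unique witness and it is bad.

They asked for the exact consistency strength of a bad witness, and whether there can be exactly two witnesses, one good and one bad. To my knowledge both questions have remained open.

The closest counting results descend from the theorem of Friedman and Magidor [FM] on the number of normal measures. Kaplan [Ka] reproved it with a nonstationary support product, the *splitting forcing*, and extended it to extenders. For example, under GCH and for any $\tau\le\kappa^{++}$, he gives each $(\kappa,\kappa^{++})$-extender witnessing $(\kappa+2)$-strongness exactly $\tau$ lifts. He treats higher degrees of strongness similarly.

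### New results

For $f:\kappa\to\kappa$, call $\kappa$ *$f$-strong* if some $j:V\to N$ with critical point $\kappa$ has $V_{j(f)(\kappa)}\subseteq N$. For $f(\alpha)=\alpha^*$, we call $\kappa$ and $j$ **$*$-strong**. Call $\kappa$ **doubly $*$-strong** if there are extenders $E,F$ with critical point $\kappa$ such that $j_E$ is $*$-strong and $E\in M_F$.

**Theorem A.** A cardinal is the critical point of a bad witness if and only if it is $*$-strong. In the list

$$\text{(Low)},\quad \text{there is a $*$-strong cardinal},\quad \text{there is a doubly $*$-strong cardinal},\quad \text{(Up)},$$

each statement after the first implies that its predecessor holds in a transitive set model of ZFC. So neither of the known bounds is sharp.

For $*$-strong $\kappa$, let $\mu_\kappa$ be the least $\mu$ such that $(\kappa,\mu)$ has a bad witness. Let $(\dagger)$ say that no set-generic extension has an inner model with a Woodin cardinal. Under $(\dagger)$, let $K$ be the core model. The main theorem is the following.

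**Theorem B.** Assume $(\dagger)$ and $V=K$. Let $\kappa$ be $*$-strong, let $\mu=\mu_\kappa$, and let $g,b\le\mu^+=2^\mu$ be cardinals, possibly finite or zero. The following are equivalent.

1. Some cofinality-preserving poset in $V_\mu$ forces that $(\kappa,\mu)$ has exactly $g$ good and exactly $b$ bad witnesses.
2. Either $g=0$, or $\kappa$ is doubly $*$-strong.

For $g,b\le\omega$, let $W(g,b)$ say that some $(\kappa,\mu)$ has exactly $g$ good and exactly $b$ bad witnesses.

**Theorem C.** Fix $1\le g,b\le\omega$. The statements within each group are equiconsistent over ZFC.

1. There is a $*$-strong cardinal; there is a bad witness; GCH and $W(0,1)$; $W(0,b)$.
2. There is a doubly $*$-strong cardinal; some $(\kappa,\mu)$ has both a good and a bad witness; GCH and $W(1,1)$; $W(g,b)$.

Thus the second question of [ACH] has a positive answer, from a hypothesis strictly weaker than the one used there for a single bad witness. We do not claim optimal hypotheses for patterns with $b=0$.

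We also sharpen the remaining result of [ACH].

**Theorem D.** If $\kappa<\mu=|V_\mu|$, $\mu$ is singular, and $\kappa$ is $(\mu+1)$-strong, then $(\kappa,\mu)$ has exactly $2^\mu$ good witnesses.

Theorems A and D refine the hull arguments of [FH] and [ACH]. The main work is in Theorems B and C. In the splitting forcing, the number of lifts of $j$ is given by a value $j(h)(\kappa)$ with $h:\kappa\to\kappa$. There are only $2^\kappa$ such values, whereas there are $\mu$ cardinals below $\mu$. To reach all of them, we record $(g,b)$ in $V_\mu$ by a rigid coding in the style of [FM]. Every witness must then respect this record.

## 2. Results in ZFC

We use three standard facts. Let $\kappa<\mu=|V_\mu|$.

**(S1)** Suppose $j:V\to N$ has critical point $\kappa$, $j(\kappa)\ge\mu$, and $V_\mu\subseteq N$. Then the derived $(\kappa,\mu)$-extender $E$ is a witness. The factor map $k:M_E\to N$ is the identity on $V_\mu$, and its range is $\{j(f)(a):\operatorname{dom}f=V_\kappa,\ a\in V_\mu\}$.

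**(S2)** If $E$ is a witness, then $E\notin M_E$. If also $\operatorname{cf}\mu>\kappa$, then $M_E$ is closed under $\kappa$-sequences.

**(S3)** Suppose two transitive models of ZFC have the same $V_\mu$ and both contain $E$. Then they agree on whether $E$ is a witness. If it is, their ultrapowers by $E$ agree through rank $j_E(\kappa)+1$. We often use this without comment.

Put $\Pi=\prod_{\alpha<\kappa}\alpha^*$.

**Lemma 1.**

(a) Let $j:V\to N$ be $*$-strong with critical point $\kappa$, and let $\mu=\sup_{f\in\Pi}j(f)(\kappa)$. Then $\mu=|V_\mu|\le(\kappa^*)^N$ and $\kappa<\operatorname{cf}\mu\le2^\kappa$. The derived $(\kappa,\mu)$-extender is a bad witness.

(b) If $E$ is a bad witness, then $j_E$ is $*$-strong. If its length is $\mu_\kappa$, then $(\kappa^*)^{M_E}=\mu_\kappa$, and $\kappa$ is not $*$-strong in $M_E$. Moreover, $\kappa<\operatorname{cf}\mu_\kappa\le 2^\kappa$, and $(\kappa,\mu_\kappa]$ contains no inaccessible.

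*Proof.* (a) Put $\nu=(\kappa^*)^N$. Clearly $\kappa<\mu\le\nu<j(\kappa)$. Given $f_\xi\in\Pi$ for $\xi<\kappa$, let $f(\alpha)=\sup_{\xi<\alpha}(f_\xi(\alpha)+1)$. Then $f\in\Pi$, and $j(f)(\kappa)$ exceeds every $j(f_\xi)(\kappa)$. Hence $\kappa<\operatorname{cf}\mu\le|\Pi|=2^\kappa$.

If $f\in\Pi$, then $\alpha\mapsto|V_{f(\alpha)}|^+$ is in $\Pi$. Since $V_\nu\subseteq N$, this gives $|V_\mu|=\mu$. In particular $\mu>2^\kappa$, so $\mu$ is singular.

Let $E$ and $k$ be as in (S1). Suppose $j(h)(a)<\nu$, where $a\in V_\mu$. Choose $f\in\Pi$ with $a\in V_{j(f)(\kappa)}$, and put
$$f'(\alpha)=\sup\bigl(h[V_{f(\alpha)}]\cap\alpha^*\bigr)+1.$$
Then $f'\in\Pi$ and $j(h)(a)<j(f')(\kappa)$. So $\operatorname{ran}k\cap\nu=\mu$. Since $\nu\in\operatorname{ran}k$, we get $k(\mu)=\nu$. Thus $\mu$ is inaccessible in $M_E$.

(b) A bad witness of length $\mu$ has $(\kappa^*)^{M_E}\le\mu$, so $j_E$ is $*$-strong. Suppose $\mu=\mu_\kappa$ and apply (a) to $j_E$. By minimality, the supremum in (a) equals $\mu_\kappa$, and so does $(\kappa^*)^{M_E}$. This gives the claims about cofinality and inaccessibles.

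If $\kappa$ were $*$-strong in $M_E$, then by what we have just proved, $M_E$ would have a bad witness on $\kappa$ of length below $(\kappa^*)^{M_E}=\mu_\kappa$. By (S3) it would be a bad witness in $V$, contradicting minimality. ∎

**Lemma 2.** If $\kappa$ is doubly $*$-strong, then $(\kappa,\mu_\kappa)$ has a good witness.

*Proof.* Let $j_E$ be $*$-strong, let $E\in N=M_F$, and put $\nu=(\kappa^*)^{M_E}$. Since $V_{\kappa+1}\subseteq N$, the models $\operatorname{Ult}(N,E)$ and $M_E$ agree through rank $j_E(\kappa)+1$. So $V_\nu\subseteq N$, $\kappa$ is $*$-strong in $N$, and $\mu:=(\mu_\kappa)^N\le\nu$. By (S3), $\mu=\mu_\kappa$. By Lemma 1(b) in $N$, $\mu<j_F(\kappa)$.

Derive a witness for $(\kappa,\mu)$ from $j_F$, with factor map $k$. As $\mu$ is definable from $\kappa$ in $N$, it lies in $\operatorname{ran}k$, so $k(\mu)=\mu$. Since $\mu$ is singular in $N$, the witness is good. ∎

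**Proof of Theorem A.** The equivalence is Lemma 1.

Let $E$ be a bad witness of length $\mu=\mu_\kappa$. Then $V_\mu\models$ ZFC, since $\mu$ is inaccessible in $M_E$. The proper restrictions of $E$ lie in $V_\mu$ and show that $\kappa$ is strong up to $\kappa^*$ in $M_E$. So the normal measure of $E$ witnesses (Low) in $V_\mu$.

If $\kappa$ is doubly $*$-strong via $E\in M_F$, then $\kappa$ is $*$-strong in $M_F$. By reflection some $\alpha<\kappa$ is $*$-strong. This remains true in $V_\kappa$, because $\mu_\alpha<\alpha^*<\kappa$.

Finally, let $j$ witness (Up) for $\kappa$ and $\nu$. Then $j$ is $*$-strong and $\mu_\kappa<\nu$. Choose $\gamma=|V_\gamma|$ in $(\mu_\kappa,\nu)$. The $(\kappa,\gamma)$-extender derived from $j$ lies in $V_\nu$, and its ultrapower contains a bad witness for $(\kappa,\mu_\kappa)$. So $\kappa$ is doubly $*$-strong in $V_\nu$. ∎

The restrictions of $E$ also show that, in $V_{\mu_\kappa}$, $\kappa$ is $f$-strong for *every* $f\in\Pi$. On the other side, $f$-strongness for $f(\alpha)=\alpha^*+1$ implies (Up). So $\alpha\mapsto\alpha^*$ is the exact threshold on this scale.

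**Proof of Theorem D.** We combine the minimal counterexample argument of [ACH] with Solovay's argument for capturing sets in ultrapowers. We claim that every $A\subseteq V_\mu$ belongs to $M_E$ for some good witness $E$.

Suppose not. We may assume that $\mu$ is the least singular beth fixed point above $\kappa$ for which this fails. Let $j:V\to N$ witness $(\mu+1)$-strongness, and take $E,k$ as in (S1). By (S3), $\mu$ has the same definition from $\kappa$ in $N$. Hence $k(\mu)=\mu$, and $E$ is good. By elementarity, some counterexample $A\subseteq V_\mu$ lies in $\operatorname{ran}k$. Then $A=k^{-1}(A)\in M_E$, a contradiction.

Each $M_E$ contains at most $2^\kappa\cdot\mu=\mu$ subsets of $V_\mu$. So there must be $2^\mu$ good witnesses. ∎

## 3. Witnesses and the core model

Assume $(\dagger)$ throughout this section. It passes to inner models and to set-generic extensions.

We use Mitchell–Steel indexing and the basic theory of premice and normal iteration trees from [St2]. Write $K|\alpha$ for the level of height $\alpha$, and $K\|\alpha$ for that level without its top extender. We need the following results.

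**(K1)** ([JS, Theorem 1.1].) $K$ is a definable, iterable, proper class premouse satisfying ZFC and GCH. It is invariant under set forcing, and $K|\omega_1$ is uniformly definable over $J_{\omega_1}(\mathbb R)$. We also use the standard fact that $K\models V=K$; see [St1, §8] and [FS, §4].

**(K2)** ([Sch, Theorem 2.1]; see also [FS, Theorem 4.15].) If $j:V\to M$ is elementary and $M^\omega\subseteq M$, then $K^M$ is the last model of a normal iteration tree on $K$. The main branch does not drop, and its embedding is $j\restriction K$.

**(K3)** ([MS].) A singular cardinal that is regular in $K$ is measurable in $K$.

For a witness $F$, write $F\cap K$ for the extender of the same length derived from $j_F\restriction K$. Results placing extenders on the sequence, as in (b) below, are well known; compare [ACH] and [Schl]. We give the proof because we need the dichotomy (c).

**Lemma 3.** Let $F$ be a witness for $(\kappa,\mu)$, where $\operatorname{cf}\mu>\kappa$. Put $N=K^{M_F}$ and $E=F\cap K$.

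(a) $N|\mu=K|\mu$, and $E$ belongs to $K$ and is a witness there.

(b) The trivial completion of $E$ is on the sequence of $K$, at an index $\ell_E$. The $H_{\mu^+}$ of $\operatorname{Ult}(K,E)$ is $K\|\ell_E$.

(c) $K\|\ell_E\subseteq N$. Either $E\in N$, or $K\|\ell_E$ is also the $H_{\mu^+}$ of $N$.

*Proof.* After collapsing any $\lambda<\mu$ to $\omega$, the extensions of $V$ and $M_F$ have the same reals. So $N|\mu=K|\mu$ by (K1). The universe of this structure is $V_\mu^K$.

Let $\mathcal T$ be the tree given by (S2) and (K2), with models $\mathcal M_\alpha$ and extenders $E^{\mathcal T}_\alpha$ of index $\ell_\alpha$. We have $\ell_0>\mu$, because $N|\mu=K|\mu$. Since $\mu$ is a cardinal, each $E^{\mathcal T}_\alpha$ has natural length at least $\mu$.

Let $E^{\mathcal T}_\alpha$ be the first extender applied along the main branch. Its critical point is $\kappa$, and all later critical points on the branch are at least its natural length. Hence $E=E^{\mathcal T}_\alpha\restriction\mu$.

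The generators of $E$ are cofinal in $\mu$, since fewer than $\mu$ generators represent fewer than $\mu$ ordinals below $j_F(\kappa)$. No extender is indexed at the cardinal $\mu$. So, by the initial segment condition, the trivial completion of $E$ is on the sequence of $\mathcal M_\alpha$, at
$$\ell_E=(\mu^+)^{\operatorname{Ult}(K,E)}\le\ell_\alpha .$$
The largest cardinal of $\mathcal M_\alpha|\ell_E$ is $\mu$. If $\alpha>0$, then $\ell_0$ is a cardinal of $\mathcal M_\alpha$ and indexes no extender there, so $\ell_E<\ell_0$. In all cases, therefore, $\ell_E\le\ell_0$ and the trivial completion is on the sequence of $K$. Coherence now gives (a) and (b).

Finally, $N|\ell_0=K\|\ell_0$, and $\ell_0$ is a cardinal of $N$. If $\ell_E<\ell_0$, then $E\in N$. If $\ell_E=\ell_0$, then $\ell_E=(\mu^+)^N$. This proves (c). ∎

**Lemma 4.** In Lemma 3, suppose also that $\kappa$ is $*$-strong in $K$ and $\mu=(\mu_\kappa)^K$. Then $F$ is bad if and only if $E$ is bad in $K$.

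*Proof.* If $F$ is bad, then $\mu$ is regular in $N$, and so in $\operatorname{Ult}(K,E)$ by Lemma 3(c).

Suppose $E$ is bad in $K$. By Lemma 1(b), $\kappa$ is not $*$-strong in $\operatorname{Ult}(K,E)$. The factor map into $N$ fixes $\kappa$, so $\kappa$ is not $*$-strong in $N$. By (S3), $E\notin N$. Lemma 3(c) now shows that $\mu$ is regular in $N$. It is not measurable in $N$, since $N$ has no inaccessibles in $(\kappa,\mu)$. By (K3) applied in $M_F$, it is regular in $M_F$. ∎

**Lemma 5.** Assume $V=K$. Let $\kappa$ be $*$-strong and $\mu=\mu_\kappa$.

(a) There is exactly one bad witness $E_0$ for $(\kappa,\mu)$, and $E_0\in M_E$ for every good witness $E$. So there is a good witness if and only if $\kappa$ is doubly $*$-strong.

(b) Let $E_1$ be the good witness of least index, if there is one. Put
$$I_0=\{\alpha<\kappa:\alpha\text{ is an inaccessible limit of inaccessibles and is not $*$-strong}\},$$
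$$I_1=\{\alpha<\kappa:\alpha\text{ is $*$-strong and }(\alpha,\mu_\alpha)\text{ has no good witness}\}.$$
For every witness $E$ and $i<2$, we have $\kappa\in j_E(I_i)$ if and only if $E=E_i$.

(c) If $\kappa$ is the least $*$-strong cardinal, then $E_0$ is the only witness. If $\kappa$ is the least doubly $*$-strong cardinal, then the witnesses are exactly $E_0$ and $E_1$.

*Proof.* Lemma 3 applies to every witness. With (S2), it shows that $E'\in M_E$ if and only if $\ell_{E'}<\ell_E$.

(a) Let $E$ be bad. Then $M_E$ contains no bad witness, by Lemma 1(b). It contains no good witness either, since that would singularize $\mu$ in $M_E$. So $E$ has the least index. The last assertion follows using Lemma 2.

(b) Lemma 1(b) gives $\kappa\in j_{E_0}(I_0)$. If $E$ is good, then $E_0\in M_E$, so in $M_E$ the cardinal $\kappa$ is $*$-strong and $\mu_\kappa=\mu$. Moreover, $M_E$ contains no good witness exactly when $E=E_1$.

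(c) Any further witness $E$ would have $E_0\in M_E$ in the first case, and $E_0,E_1\in M_E$ in the second. So $\kappa$ would be $*$-strong, respectively doubly $*$-strong, in $M_E$. But the least such cardinal of $M_E$ is $j_E(\kappa)$. ∎

**Lemma 6.** If $\kappa$ is $*$-strong, then it is $*$-strong in $K$. If $(\kappa,\mu)$ has both a good and a bad witness, then $\kappa$ is doubly $*$-strong in $K$.

*Proof.* Let $F$ be a bad witness of length $\mu_\kappa$. By Lemmas 1(b) and 3, $F\cap K$ is a witness in $K$ whose ultrapower regards $\mu_\kappa$ as inaccessible. So $\kappa$ is $*$-strong in $K$, and $(\mu_\kappa)^K\le\mu_\kappa$.

For the second assertion we may assume $\mu=\mu_\kappa$. Indeed, if $\mu>\mu_\kappa$, then any witness of length $\mu$ shows that $\kappa$ is doubly $*$-strong, and Lemma 2 applies.

Now let $F$ be good, and put $E=F\cap K$. If $(\mu_\kappa)^K<\mu$, then $\operatorname{Ult}(K,E)\supseteq K|\mu$ contains a bad witness of $K$ with critical point $\kappa$. If $(\mu_\kappa)^K=\mu$, then $E$ is good in $K$ by Lemma 4, and Lemma 5(a) applies. ∎

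## 4. Proof of Theorem B

Assume the hypotheses of Theorem B and keep the notation of Lemma 5. GCH holds, so $\operatorname{cf}\mu=\kappa^+$.

In a cofinality-preserving extension by a poset in $V_\mu$, we still have $|V_\mu|=\mu$, and the core model is $V$. By Lemma 4, a good witness there restricts to a good witness in $V$. With Lemma 5(a), this proves (1)⇒(2).

Now assume (2). Put $n_0=b$ and $n_1=g$, so that $E_i$ exists whenever $n_i>0$. We shall arrange that exactly $n_i$ witnesses restrict to $E_i$, and that there are no other witnesses.

We use Easton's lemma in this form: if $|X|\le\lambda$ and $Y$ is ${\le}\lambda$-closed, then $Y$ adds no $\lambda$-sequences of ordinals over $V^X$.

### 4.1 A rigid marker

For each regular uncountable $\lambda$, let $\langle S^\lambda_{\xi,e}:\xi<\lambda^+,\ e<2\rangle$ be the $K$-least sequence of pairwise disjoint stationary subsets of $\lambda^+\cap\operatorname{cof}(\lambda)$ with $\min S^\lambda_{\xi,e}>\xi$.

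Identify sets with their characteristic functions. Let $R_\lambda$ consist of the closed bounded sets $c\subseteq\lambda^+$ such that
$$c\cap S^\lambda_{\xi,c(\xi)}=\varnothing\quad\text{for all }\xi<\lambda^+,$$
ordered by end-extension. This is a form of the coding in [FM]. For $\lambda<\mu$, these objects depend only on $K|\mu$.

**Lemma 7.** $R_\lambda$ has size $\lambda^+$, is ${<}\lambda$-closed, adds no $\lambda$-sequences, and preserves cofinalities.

Suppose $\lambda,\lambda'\ge\kappa^{++}$ are regular, $|X|\le\kappa^+$, and $G\times C$ is generic for $X\times R_\lambda$. Identify $C$ with the generic club. Then in $V[G][C]$,
$$S^{\lambda'}_{\xi,e}\text{ is nonstationary}\iff \lambda'=\lambda\text{ and }e=C(\xi).$$

*Proof.* Any successor ordinal above a condition can be added to it. The supremum of a strictly descending sequence of conditions of limit length below $\lambda$ has cofinality below $\lambda$, so it can be added to their union. Thus $R_\lambda$ is ${<}\lambda$-closed, and $C$ is a club missing every $S^\lambda_{\xi,C(\xi)}$.

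Fix a nonempty condition $c$, an ordinal $\xi\le\max c$, and $e\ne c(\xi)$. Fix also $\lambda$ dense open sets and a name $\dot Z$ for a club in $\lambda^+$. By GCH there is $Y\prec H_\chi$, for large $\chi$, that contains these objects, has size $\lambda$, is closed under ${<}\lambda$-sequences, and has $\delta=Y\cap\lambda^+\in S^\lambda_{\xi,e}$.

Build a descending $\lambda$-sequence of conditions in $Y$, below $c$, meeting all dense open sets in $Y$. Its union together with $\delta$ is a condition, because $e\neq c(\xi)$. This condition lies in the given dense sets and forces $\delta\in\dot Z$. So $R_\lambda$ adds no $\lambda$-sequences, and $S^\lambda_{\xi,1-C(\xi)}$ stays stationary. As $|R_\lambda|=\lambda^+$, cofinalities are preserved.

If $\lambda'<\lambda$, then $R_\lambda$ adds no subsets of $(\lambda')^+$. If $\lambda'>\lambda$, then $|R_\lambda|<(\lambda')^+$. In both cases it preserves stationary subsets of $(\lambda')^+$. Finally, $X$ is too small to destroy any of these stationary sets over $V[C]$. ∎

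### 4.2 The forcing

Let $I=\bigcup\{I_i:n_i>0\}$. Put $m(\alpha)=\alpha^*$ for $\alpha\in I_0$, and $m(\alpha)=\mu_\alpha$ for $\alpha\in I_1$. Then $m(\alpha)\le\alpha^*$ is a beth fixed point, and $j_{E_i}(m)(\kappa)=\mu$.

Let $\theta\mapsto((\theta)_0,(\theta)_1)$ be the inverse of Gödel pairing, and let $\lambda(\alpha,\theta)=\aleph_{\alpha+\theta+2}$. For $\alpha\in I\cap I_i$ and $\theta<m(\alpha)$, define a poset $A_{\alpha,\theta}$ as follows.

* If $n_i<\mu$, it is the ordinal $\max(1,(\theta)_i)$, viewed as an antichain.
* If $n_i=\mu$, it is the ordinal $m(\alpha)$, viewed as an antichain.
* If $n_i=\mu^+$, it is the tree ${}^{<\rho}\rho$, where $\rho=m(\alpha)^+$.

Let $Q_\alpha$ be the lottery sum
$$Q_\alpha=\bigoplus_{\theta<m(\alpha)}R_{\lambda(\alpha,\theta)}\times A_{\alpha,\theta}.$$
Thus a generic filter chooses one $\theta$ and is generic for that summand. The poset $Q_\alpha$ is ${\le}\alpha^+$-closed and has size at most $(\alpha^*)^+$. It preserves cofinalities by Lemma 7. In the third case, note that the tree preserves cofinalities and adds no subsets of $m(\alpha)$.

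Let $P$ be the nonstationary support product of the $Q_\alpha$. A condition is a partial function $p$ on $I$, with $p(\alpha)\in Q_\alpha$, whose domain is nonstationary in every inaccessible $\beta\le\kappa$. The order is coordinatewise. Subscripts denote restriction to an interval of coordinates. We have $|P|\le\kappa^+$. Every member of $I$ is a limit of inaccessibles, so for $\alpha<\kappa$,

$$|P_{\le\alpha}|\le(\alpha^*)^+\quad\text{and}\quad P_{>\alpha}\text{ is }{\le}(\alpha^*)^+\text{-closed}.\tag{1}$$

Choose $\bar\theta<\mu$ such that $(\bar\theta)_i=n_i$ whenever $n_i<\mu$. Put $\bar\lambda=\lambda(\kappa,\bar\theta)$ and $R=R_{\bar\lambda}$. **Our forcing is $P\times R$.** It belongs to $V_\mu$.

The next lemma is the fusion argument of [FM] and [Ka].

**Lemma 8.** Let $\beta\le\kappa$ be an inaccessible limit of inaccessibles. For $\alpha<\beta$, let $\mathcal D_\alpha$ be a family of at most $\alpha^*$ dense open subsets of $P_{<\beta}$. There are densely many $q\in P_{<\beta}$ such that, for club many $\alpha<\beta$ and all $D\in\mathcal D_\alpha$,
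$$\{s\in P_{\le\alpha}:s\cup q_{>\alpha}\in D\}\text{ is dense in }P_{\le\alpha}.\tag{2}$$

*Proof.* For a single $\alpha$, we can achieve (2) by extending any condition only above $\alpha$: run through all pairs $(s,D)$, using (1). Further extension preserves (2).

Below a given condition, build a descending sequence $\langle p_\eta:\eta<\beta\rangle$, a continuous increasing sequence $\langle\alpha_\eta:\eta<\beta\rangle$, and clubs $Z_\eta\subseteq\beta$ disjoint from $\operatorname{dom}p_\eta$. We require that:

* $\alpha_\eta\in Z_\xi$ for all $\xi<\eta$, and $\alpha_\eta\notin\operatorname{dom}p_\eta$;
* $p_\eta$ agrees with $p_\xi$ on $\alpha_\xi+1$ for all $\xi<\eta$;
* $p_\eta$ satisfies (2) at $\alpha_\eta$.

Successor steps are immediate. At a limit $\eta$, the supremum $\alpha_\eta$ lies in every earlier $Z_\xi$, and so in no earlier domain. Coordinates below $\alpha_\eta$ have stabilized, and above $\alpha_\eta$ we take a lower bound using (1). The resulting domain misses the club $\{\alpha_\xi:\xi<\eta\}$ in $\alpha_\eta$, so we have a condition. Extend it above $\alpha_\eta$ to get (2).

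In the same way, $q=\bigcup_\eta p_\eta\restriction(\alpha_\eta+1)$ is a condition. It extends every $p_\eta$. ∎

**Lemma 9.** $P\times R$ preserves cofinalities.

*Proof.* Regard $R$ as the factor at coordinate $\kappa$. Suppose a regular $\gamma$ acquires cofinality $\eta<\gamma$. By (1) and Easton's lemma, a cofinal map is added by the coordinates that are at most $\eta$. Let $\beta\le\eta$ be their supremum. It is a limit of inaccessibles.

The factor at $\beta$, if there is one, preserves cofinalities, and $|P_{<\beta}|\le\beta^+$. So $\gamma\le\beta^+$. Hence $\eta=\beta$ is inaccessible and $\gamma=\beta^+$.

The factor at $\beta$ is ${\le}\beta^+$-closed, so by Easton's lemma $P_{<\beta}$ adds an increasing cofinal map $\dot f:\beta\to\beta^+$. Apply Lemma 8 to the sets of conditions deciding $\dot f(\alpha)$. Densely many conditions then confine $\dot f(\alpha)$, for club many $\alpha$, to ground model sets of size below $\beta$. Such a condition forces $\dot f$ to be bounded, a contradiction. ∎

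Let $G\times C$ be generic for $P\times R$, and put $\bar V=V[G][C]$. Symbols such as $V_\mu$ continue to refer to the ground model.

### 4.3 There are enough witnesses

Fix $i$ with $n_i>0$, and write $j_i:V\to M_i$ for the ultrapower by $E_i$. In $M_i$, factor $j_i(P)=P\times Q\times T$, where $Q$ is the factor at $\kappa$. Since $M_i|\mu=K|\mu$, the $\bar\theta$-th summand of $Q$ has the form $R\times A$.

**Lemma 10.** In $V$ there are at least $n_i$ filters on $A$ that are $M_i$-generic.

*Proof.* If $n_i\le\mu$, then $A$ is the antichain $n_i$.

Otherwise $A$ is ${\le}\mu$-closed in $M_i$, and so ${\le}\kappa$-closed in $V$ by (S2). For $f:V_\kappa\to V_\kappa$, let $D_f$ be the intersection of all dense open subsets of $A$ of the form $j_i(f)(a)$ with $a\in V_\mu$. Then $D_f\in M_i$ is dense and open. There are at most $\kappa^+$ sets $D_f$, and every dense open subset of $A$ in $M_i$ contains one of them.

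Build a $\mu$-branching tree of conditions of height $\kappa^+$. Take lower bounds at limit levels. At successor levels, take pairwise incompatible extensions in the next set $D_f$. The branches give $\mu^{\kappa^+}=\mu^+$ distinct generic filters, since $\operatorname{cf}\mu=\kappa^+$. ∎

**Lemma 11.** Each $M_i$-generic filter $h\in V$ on $A$ yields a witness $F_h\in\bar V$ with $F_h\cap V=E_i$. Distinct filters yield distinct witnesses.

*Proof.* Since $h\in V$, the filter $G\times C\times h$ is $M_i$-generic. Let $\Gamma$ be the filter on $Q$ that chooses $\bar\theta$ and $C\times h$. For $p\in P$ we have $j_i(p)\restriction\kappa=p$. Also $\kappa\notin\operatorname{dom}j_i(p)$, because $\operatorname{dom}p$ is nonstationary. Let $G^*$ be the filter generated by the conditions
$$j_i(p)\cup\{(\kappa,l)\},\qquad p\in G,\ l\in\Gamma.\tag{3}$$

To see that $G^*$ is generic, let $D=j_i(f)(a)$ be dense open in $j_i(P)$, with $a\in V_\mu$. We may assume that all values of $f$ are dense open in $P$. Apply Lemma 8 with $\mathcal D_\alpha=f[V_{\alpha^*}]$ to get $q\in G$. Since $\mu\le(\kappa^*)^{M_i}$, elementarity shows that
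$$\{s\in P\times Q:s\cup j_i(q)_{>\kappa}\in D\}$$
is dense. It meets $G\times\Gamma$, so $G^*$ meets $D$.

Thus $j_i$ lifts to $V[G]\to M_i[G^*]$. By Easton's lemma, in $V[G]$ the intersection of $\kappa$ dense open subsets of $R$ is dense. So every dense open subset of $j_i(R)$ in $M_i[G^*]$ contains the image of a dense open subset of $R$. Hence $j_i[C]$ generates a generic filter $C^*$, and in $\bar V$ we obtain a lift
$$j_h:\bar V\to M_i[G^*][C^*].$$

The target contains $V_\mu$, $G$ and $C$, so it contains $\bar V_\mu$. Each of its elements has the form $j_h(f)(a)$ with $a\in[\mu]^{<\omega}$ and $\operatorname{dom}f=[\kappa]^{|a|}$. So $j_h$ is the ultrapower map of its derived witness $F_h$, and $F_h\cap V=E_i$. Finally, $h$ can be read off from $j_h(G)=G^*$. ∎

### 4.4 There are no other witnesses

**Lemma 12.** Let $F$ be a witness for $(\kappa,\mu)$ in $\bar V$. Then $F\cap V=E_i$ for some $i$ with $n_i>0$. If $n_i\le\mu$, then $F$ is one of the witnesses $F_h$.

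*Proof.* Put $j=j_F$, $N=K^{M_F}$ and $E=F\cap V$. We have $K^{\bar V}=V$. By Lemma 3, $E$ is a witness in $V$ and $N|\mu=K|\mu$. By elementarity, $M_F=N[j(G)][j(C)]$ is a generic extension of $N$.

In $N$, factor $j(P)=P\times Q'\times T'$, where $Q'$ is the factor at $\kappa$ and is trivial if $\kappa\notin j(I)$. The first component of $j(G)$ is $G$. Call the second $\Gamma'$.

We have $C\in\bar V_\mu\subseteq M_F$ and $\bar\lambda^+<\mu\le(\kappa^*)^N$. By (1) and Easton's lemma in $N$, the poset $T'\times j(R)$ adds no subsets of $\bar\lambda^+$ over $N[G][\Gamma']$. Therefore
$$C\in N[G][\Gamma'].\tag{4}$$

The club $C$ misses sets that are stationary in $N$, so $C\notin N[G]$, as $P$ is too small. Hence $Q'$ is nontrivial. So $\kappa\in j(I_i)$ for some $i$ with $n_i>0$, and $E=E_i$ by Lemma 5(b).

We also have $j(m)(\kappa)=\mu$. If $i=0$, then $F$ is bad by Lemma 4, so $(\kappa^*)^N=\mu$. If $i=1$, then Lemma 3(c) shows that $E_0\in N$ and that $\mu$ is singular in $N$, so $(\mu_\kappa)^N=\mu$.

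Now suppose $n_i\le\mu$. Then $\Gamma'$ consists of an ordinal $\theta<\mu$, an $N$-generic club $C'$ for $R_{\lambda(\kappa,\theta)}$, and an atom. In particular $N[G][\Gamma']=N[G][C']$. By (4), every $S^{\bar\lambda}_{\xi,C(\xi)}$ is nonstationary in this model. Lemma 7 in $N$ gives $\lambda(\kappa,\theta)=\bar\lambda$ and $C'(\xi)=C(\xi)$ for all $\xi$.

So $\theta=\bar\theta$, $C'=C$, and the atom is an ordinal below $n_i$. Let $h$ be the corresponding filter on $A$. Then $\Gamma'$ is the filter $\Gamma$ of Lemma 11, and its conditions lie in $V_\mu$.

We show that $F=F_h$. Let $k:M_i\to N$ be the factor map, so $k\circ j_i=j\restriction V$ and $k$ is the identity on $V_\mu$. Take $a\in[\mu]^{<\omega}$ and $X\subseteq[\kappa]^{|a|}$ in $\bar V$. By Easton's lemma, $X$ has a $P$-name $\dot X$.

If $a\in j_h(X)$, then some condition of the form (3) forces $a\in j_i(\dot X)$ over $M_i$. Applying $k$, we see that $j(p)\cup\{(\kappa,l)\}$ forces $a\in j(\dot X)$ over $N$. This condition belongs to $j(G)$, so $a\in j(X)$. Thus each ultrafilter of $F_h$ is contained in the corresponding ultrafilter of $F$, and $F=F_h$. ∎

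By Lemmas 10–12, exactly $n_i$ witnesses of $\bar V$ restrict to $E_i$, and there are no other witnesses. When $n_i=\mu^+$, the upper bound holds because $2^\mu=\mu^+$ in $\bar V$. By Lemma 4, those restricting to $E_0$ are bad and those restricting to $E_1$ are good. This proves Theorem B. ∎

## 5. Proof of Theorem C

Suppose $(\dagger)$ fails. A Woodin cardinal implies (Up), so by Theorem A some generic extension has a set model of ZFC with a doubly $*$-strong cardinal. By Lemma 2, that model has a pair with both a good and a bad witness. Consistency statements are absolute. So, by Gödel's second incompleteness theorem, we may add $(\dagger)$ without losing consistency to any of the first two statements of either group.

*Group 1.* Each statement implies that there is a $*$-strong cardinal, by Lemma 1. Given such a cardinal and $(\dagger)$, Lemma 6 gives one in $K$. By Lemma 5(c), $K$ satisfies GCH and $W(0,1)$. By Theorem B, a forcing extension of $K$ satisfies $W(0,b)$.

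*Group 2.* Each statement implies that some pair has both a good and a bad witness; for the first statement, use Lemma 2. Given such a pair and $(\dagger)$, Lemma 6 gives a doubly $*$-strong cardinal in $K$. By Lemma 5(c), $K$ satisfies GCH and $W(1,1)$. By Theorem B, a forcing extension of $K$ satisfies $W(g,b)$. ∎
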